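\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage{hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\title{B-Meson Anomalies: Effective Field Theory\\ Without Flavour Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Effective field theory fits of the anomalies in $R_{D^{(*)}}$, $B\to K\nu\bar\nu$ and $b\to s\ell^+\ell^-$ usually compare a few flavour benchmarks. Among the three studied by Mir, Alda and Pe\~naranda, the best has 2--3 quark mixing, no lepton mixing and independent singlet and triplet coefficients. We remove the flavour hypothesis and keep all 162 real parameters of the two left-handed operators. At leading order, a single inequality is necessary and sufficient for given values of these observables to be attainable. It also holds when a right-handed quark current is added. The inequality implies that the benchmark, with a mixing parameter of any sign or phase, is essentially optimal among all left-handed flavour structures. In the range of the data, and for an equal contribution of the remaining coefficients to $R_{D^{(*)}}$, it reproduces the ratios and neutrino rates of any of them exactly, and their $\re(C_9+C_{10})$ to within $0.008$. We also obtain a sharp lower bound on $b\to s\tau^+\tau^-$, almost a factor of two below the one for third-generation leptons, and a three-parameter scenario that accommodates both neutrino modes.
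\end{abstract}

Three groups of semileptonic $B$ decays are in tension with the Standard Model (SM): the lepton flavour universality (LFU) ratios in $b\to c\ell\nu$, the rate of $B^+\to K^+\nu\bar\nu$, and the $b\to s\ell^+\ell^-$ observables. Table~\ref{tab:inputs} lists the inputs for the first two. Effective field theory (EFT) relates the three groups through $SU(2)_L$ invariance. Mir, Alda and Pe\~naranda~\cite{Mir,Long} fitted them under three flavour hypotheses and mapped the likelihood with regression trees. Their Scenario~III was preferred, with a pull of $6.25\,\sigma$, although it cannot describe $B\to K\nu\bar\nu$ and $B\to K^*\nu\bar\nu$ together. Such a comparison leaves open whether some other flavour structure would do better.

Related and later analyses also fix the flavour structure. Ref.~\cite{Marzocca} uses a rank-one quark matrix and Ref.~\cite{AB} a $U(2)$ spurion. The closest work to ours is Ref.~\cite{Balta}, which extends~\cite{Capdevila,Crivellin} and relates the three groups to $b\to s\tau^+\tau^-$ for real coefficients and third-generation leptons. The linear relations among coefficients that we start from are known~\cite{Karmakar}. So are the use of flavour-summed neutrino rates as matrix norms~\cite{Bause} and the contribution of other neutrino flavours to $R_{D^{(*)}}$~\cite{Bressler}. Here we determine the exact attainable region for arbitrary flavour and deduce which structure is optimal.

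\begin{table}[h]
\centering\small
\begin{tabular}{@{}lcc@{}}
\toprule
Observable & SM & Experiment\\
\midrule
$R_D$ & $0.296\pm0.004$ & $0.358\pm0.024$\\
$R_{D^*}$ & $0.254\pm0.005$ & $0.281\pm0.011$\\
$R^\nu_K$ & $1$ & $2.93\pm0.90$\\
$R^\nu_{K^*}$ & $1$ & $<2.7$ (90\% CL)\\
\bottomrule
\end{tabular}
\caption{Inputs, as compiled in~\cite{Balta}. $R^\nu_{K^{(*)}}$ is $\mathrm{BR}(B\to K^{(*)}\nu\bar\nu)$ divided by its SM value. With an experimental correlation of $-0.37$~\cite{HFLAV}, the first two rows give a common enhancement $r=1.140\pm0.035$.}
\label{tab:inputs}
\end{table}

We describe new physics (NP) in the mass basis of the down quarks and charged leptons by
\begin{align}
\mathcal L_{\rm NP}=\frac1{\Lambda^2}\Big[&C_1^{ijkl}(\bar\ell_i\gamma_\mu\ell_j)(\bar q_k\gamma^\mu q_l)
+C_3^{ijkl}(\bar\ell_i\gamma_\mu\tau^I\ell_j)(\bar q_k\gamma^\mu\tau^Iq_l)\nonumber\\
&+C_d^{ijkl}(\bar\ell_i\gamma_\mu\ell_j)(\bar d_{Rk}\gamma^\mu d_{Rl})\Big],
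\label{eq:L}
\end{align}
with $\Lambda=1$~TeV. Only hermiticity is imposed, so each tensor has 81 real parameters. The left-handed theory is $C_d=0$. We write $C^{kl}$ for the $3\times3$ lepton matrix with quark indices $kl$. Scenario~III is the special case
\begin{equation}
C_{1,3}^{ijkl}=C_{1,3}\,\delta_{i3}\delta_{j3}\lambda^{kl},\qquad C_d=0,\qquad
\lambda=\frac1{1+|\beta_q|^2}\begin{pmatrix}0&0&0\\0&|\beta_q|^2&\beta_q\\0&\bar\beta_q&1\end{pmatrix}.
\end{equation}
Its reported best fit, for real parameters, is $(C_1,C_3,\beta_q)=(-0.205,-0.12,0.64)$~\cite{Mir}.

We work at tree level with coefficients at the electroweak scale, and add the leading logarithm of the lepton loop in $b\to s\ell^+\ell^-$. No rate is linearised. The SM coefficient of $(\bar s_L\gamma^\mu b_L)(\bar\nu_L\gamma_\mu\nu_L)$ is $N_0=\alpha V_{tb}V_{ts}^*C_L/(\pi v^2)$, with $v=246$~GeV and $C_L=-6.32$~\cite{Buras,Balta}. Three constants will appear:
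\begin{equation}
\xi=-\frac{V_{cs}V_{tb}V_{ts}^*}{V_{cb}}=0.956,\qquad
\eta=\frac{v^2V_{cs}N_0}{2V_{cb}}=0.0075,\qquad
\kappa=\frac2{3\xi}\ln\frac{\Lambda^2}{\mu_b^2}=7.45 .
\end{equation}
We take $\mu_b=4.8$~GeV, $V_{cs}/V_{cb}=23.3$ and $\alpha=1/128$ ($1/133$ at $\mu_b$), and neglect the $1^\circ$ phase of $\xi$. The observables depend on four lepton matrices,
\begin{align}
x&=-\frac{v^2V_{cs}}{2\Lambda^2V_{cb}}\big(C_1^{23}+C_3^{23}\big),&
y&=1+\frac{C_1^{23}-C_3^{23}}{\Lambda^2N_0},\nonumber\\
w&=-\frac{v^2}{\Lambda^2}\Big(C_3^{33}+\frac{V_{cd}}{V_{cb}}C_3^{13}\Big),&
z&=\frac{C_d^{23}}{\Lambda^2N_0}.
\end{align}
They are independent, arbitrary complex matrices, because hermiticity leaves $C^{23}$ and $C^{13}$ free.

The $b\to c\ell_i\bar\nu_j$ amplitude in SM units is the matrix $a=1-(v^2/\Lambda^2)\sum_k(V_{ck}/V_{cb})C_3^{k3}$. Since $2C_3=(C_1+C_3)-(C_1-C_3)$,
\begin{equation}
a=h+\eta\,y,\qquad h\equiv(1-\eta)\,1+x+w .
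\label{eq:a}
\end{equation}
Let $a_e,a_\mu,a_\tau$ be the rows of $a$, and let $\|\cdot\|$ be the Frobenius norm. Summing over the unobserved neutrino flavours gives
\begin{gather}
r\equiv\frac{R_{D^{(*)}}}{R_{D^{(*)}}^{\rm SM}}=\frac{2|a_\tau|^2}{|a_e|^2+|a_\mu|^2},\label{eq:r}\\
R_K^\nu=R_V,\qquad R_{K^*}^\nu=fR_V+(1-f)R_A,\qquad R_{V,A}=\tfrac13\|y\pm z\|^2 .\label{eq:R}
\end{gather}
Here $f=1-3.33/4\simeq0.17$ is the vector-current fraction of the SM $K^*$ rate~\cite{ABPRS}. If electron--muon universality holds, $R_{J/\psi}$ is also rescaled by $r$. We define $R$ by $\sqrt R=(\sqrt{R_V}+\sqrt{R_A})/2$. In the left-handed theory $R=R_K^\nu=R_{K^*}^\nu$.

For charged leptons, the tree-level shifts are $\Delta C_9^{ij}=-\Delta C_{10}^{ij}=2\pi x_{ij}/(\alpha\xi)$. Closing the lepton line on a photon adds the universal term $-(\alpha/3\pi)\ln(\Lambda^2/\mu_b^2)\sum_i\Delta C_9^{ii}$ to $C_9$~\cite{Crivellin,Balta}. The tree-level part cancels in $C_9+C_{10}$. Hence, for both electrons and muons,
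\begin{equation}
S\equiv-\re(\Delta C_9+\Delta C_{10})=\kappa\re\tr x .
\label{eq:S}
\end{equation}
The central value of $S$ depends on the analysis. It is about $0.5$ in~\cite{SS} and $1.1$ in~\cite{Alguero}, with errors of $0.15$--$0.2$ on each coefficient. Our results do not require a choice between them.

The analysis has two steps. We first find the attainable region by eliminating $y$ and $z$, and then compare it with the region covered by Scenario~III.

\medskip\noindent\textbf{Result 1.} \emph{Fix $x$ and $w$ with $h\ne0$, and set $h_\ell^2=(|h_e|^2+|h_\mu|^2)/2$. The values $r>0$ and $R_V,R_A\ge0$ are attained by some coefficients in \eqref{eq:L} if and only if}
\begin{equation}
\big|\,|h_\tau|-\sqrt r\,h_\ell\,\big|\le H\equiv\eta\sqrt{3R\,(1+r/2)} .
\label{eq:main}
\end{equation}
\emph{If $R_V=R_A$, they are attained in the left-handed theory.}\medskip

To prove this, split each matrix into its $\tau$ row and the block $L$ of its two light rows, and put $k=\sqrt{r/2}$. Equation~\eqref{eq:r} says that $a$ lies on the cone $|a_\tau|=k\|a_L\|$. Also, $\sqrt r\,h_\ell=k\|h_L\|$. The triangle and Cauchy--Schwarz inequalities then give
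\begin{equation}
\big|\,|h_\tau|-k\|h_L\|\,\big|\le|a_\tau-h_\tau|+k\|a_L-h_L\|\le\sqrt{1+k^2}\,\|a-h\| .
\label{eq:chain}
\end{equation}
By \eqref{eq:a} and \eqref{eq:R},
\begin{equation}
\|a-h\|=\eta\|y\|\le\frac\eta2\big(\|y+z\|+\|y-z\|\big)=\eta\sqrt{3R},
\end{equation}
so \eqref{eq:main} is necessary.

For the converse, let $\hat h_\tau$ and $\hat h_L$ be unit vectors along $h_\tau$ and $h_L$, chosen arbitrarily if one of these vanishes. The ray $a(t)=t\,(k\hat h_\tau,\hat h_L)$, $t>0$, lies on the cone, and
\begin{equation}
\|a(t)-h\|^2=(kt-|h_\tau|)^2+(t-\|h_L\|)^2 .
\end{equation}
The minimum is at $t=(k|h_\tau|+\|h_L\|)/(1+k^2)>0$ and equals $(|h_\tau|-k\|h_L\|)^2/(1+k^2)$. By \eqref{eq:main} this is at most $3R\eta^2$. The distance grows without bound, so its square equals $3R\eta^2$ for some $t$. At that point choose
\begin{equation}
y=\frac{a(t)-h}{\eta},\qquad z=\frac{\sqrt{R_V}-\sqrt{R_A}}{\sqrt{R_V}+\sqrt{R_A}}\;y ,
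\end{equation}
with $z=0$ if $R=0$. Then $\|y\pm z\|^2=3R_{V,A}$, and $z=0$ when $R_V=R_A$. This completes the proof.

To express \eqref{eq:main} through $S$, define
\begin{equation}
\Pi=|h_\tau|-\re h_{\tau\tau}\ge0,\qquad \delta=h_\ell-(1-\eta),\qquad
\omega=\re w_{\tau\tau}-\sqrt r\,\delta-\re(x_{ee}+x_{\mu\mu}).
\end{equation}
The quantity $\Pi$ vanishes only if the $\tau$ row of $h$ has neither lepton mixing nor a phase. Substituting \eqref{eq:S} turns \eqref{eq:main} into the equivalent condition
\begin{equation}
\big|\,S/\kappa+\omega+\Pi-(1-\eta)(\sqrt r-1)\,\big|\le H .
\label{eq:obs}
\end{equation}
Every flavour structure therefore obeys
\begin{equation}
S\le S_{\max}=\kappa\Big[(1-\eta)(\sqrt r-1)+\eta\sqrt{3R\,(1+r/2)}-\omega\Big].
\label{eq:Smax}
\end{equation}
Equality is attained by applying Result~1 to matrices $x$ and $w$ with only a real $\tau\tau$ entry. Table~\ref{tab:inputs}, with $R=2.7$, gives $S_{\max}=0.70\pm0.12-7.45\,\omega$. Thus the correlation between $R_{D^*}$ and $B\to K\nu\bar\nu$, which is lost for $C_1\ne C_3$~\cite{Mir}, is replaced by a sharp relation among all three sectors.

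The variable $\omega$ collects the remaining coefficients that affect $r$, and other data constrain it. Its light-lepton terms vanish when the light rows of $x$ and $w$ do. The entries $x_{ee}$ and $x_{\mu\mu}$ are limited to about $10^{-3}$ by $|\Delta C_{10}|\lesssim1$, and off-diagonal entries enter $\delta$ only quadratically. To see what limits $w$, let $\epsilon^i=-(v^2/\Lambda^2)\sum_k(V_{ik}/V_{ib})C_3^{k3}$ be the relative shift of the charged current connecting $b$ to $i=u,c,t$. CKM unitarity gives $\sum_iV_{is}^*V_{ib}\,\epsilon^i=-v^2C_3^{23}/\Lambda^2$, so
\begin{equation}
w=(1-|V_{cs}|^2)\,\epsilon^c-\frac{V_{cs}V_{us}^*V_{ub}}{V_{cb}}\,\epsilon^u+\xi\,\epsilon^t .
\end{equation}
The first two coefficients have moduli $0.05$ and $0.02$. The shift $\epsilon^u$ is bounded by $B\to\tau\nu$, and $\epsilon^t$ by the top loop in leptonic $\tau$ decays~\cite{FPP}. One thus expects $|\omega|$ to be at most a few times $10^{-2}$, and we keep it explicit. At the best fit of~\cite{Mir}, $\omega=0.005$.

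We now turn to the comparison with Scenario~III.

\medskip\noindent\textbf{Result 2.} \emph{Suppose that arbitrary left-handed coefficients predict $(r,R,S,\omega)$ with}
\begin{equation}
1\le r\le1.25,\qquad 1\le R\le4,\qquad S\ge-\kappa,\qquad 0<1+\omega<\sqrt r,\qquad\omega\ne0 .
\label{eq:range}
\end{equation}
\emph{Then Scenario~III, with complex $\beta_q$, has a point with the same $r$, $R$ and $\omega$, and with a value of $S$ that differs by less than $0.008$. If $S=S_{\max}$, this point has real $\beta_q$.}\medskip

The range \eqref{eq:range} contains the region favoured by the data. The condition $1+\omega<\sqrt r$ says that $\omega$ alone does not account for the excess in $R_{D^{(*)}}$. The value $\omega=0$ is reached as a limit.

For the proof, write $y_{\tau\tau}=1+n$ and $T=x_{\tau\tau}+\eta n$. In Scenario~III, $\omega=w_{\tau\tau}$ and
\begin{equation}
r=|1+\omega+T|^2,\qquad 3R=2+|1+n|^2,\qquad S=\kappa\re(T-\eta n).
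\end{equation}
Any $T\ne0$, real $\omega\ne0$ and $n$ with $n/T$ real are obtained from
\begin{equation}
\beta_q=\frac{V_{cb}}{V_{cs}}\frac T\omega,\qquad
C_3=-\frac{\Lambda^2}{v^2}\,\omega\,(1+|\beta_q|^2),\qquad
C_1=C_3\Big(1-\frac{2\eta n}{T}\Big).
\label{eq:inv}
\end{equation}
Put $m=\sqrt{3R-2}\ge1$ and choose $T=te^{i\phi}$, $n=-pe^{i\phi}$, where
\begin{equation}
t=\sqrt{r-(1+\omega)^2\sin^2\phi}-(1+\omega)\cos\phi>0,\qquad
p=\cos\phi+\sqrt{m^2-\sin^2\phi}\ge0 .
\end{equation}
This reproduces $r$ and $R$ for every $\phi$. The function $S(\phi)=\kappa(t+\eta p)\cos\phi$ is continuous, with $S(\pi)<-\kappa$ and
\begin{equation}
S(0)=S_{\rm III}\equiv\kappa\big[\sqrt r-1-\omega+\eta(1+m)\big].
\end{equation}
Every $S$ in $[-\kappa,S_{\rm III}]$ is therefore reproduced exactly. By \eqref{eq:Smax}, only $S_{\rm III}<S\le S_{\max}$ remains, and there we take $\phi=0$. The identity
\begin{equation}
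3R\,(1+r/2)=(m+\sqrt r)^2+\tfrac12(m\sqrt r-2)^2
\end{equation}
shows that
\begin{equation}
0\le S_{\max}-S_{\rm III}=\kappa\eta\Big[\sqrt{3R(1+r/2)}-m-\sqrt r\Big]
\le\kappa\eta\,\frac{(m\sqrt r-2)^2}{4(m+\sqrt r)} .
\end{equation}
If $m\sqrt r\le2$, the last fraction is at most $1/8$. Otherwise it increases with $m$ and with $r$, so it is bounded by its value at $m=\sqrt{10}$, $r=1.25$, which is below $0.14$. Since $\kappa\eta=0.056$, the gap is below $0.008$. This proves Result~2.

The consequence for fits does not depend on the shape of the likelihood in $r$, $R$ and $\omega$. Let $\chi^2=F(r,R,\omega)+(S-S_0)^2/\sigma_S^2$, with any $F\ge0$. Minimising over the range \eqref{eq:range} and using the triangle inequality gives
\begin{equation}
\sqrt{\inf\chi^2_{\rm III}}\;\le\;\sqrt{\inf\chi^2_{\rm all\ flavours}}+\frac{0.008}{\sigma_S}.
\label{eq:fit}
\end{equation}
For $\sigma_S\ge0.15$, the full set of 162 parameters improves on the four of the complex Scenario~III by less than $0.06$ standard deviations. Table~\ref{tab:results} compares the hypotheses.

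\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}lccc@{}}
\toprule
 & $\tau$ only, $C_1=C_3$ & $\tau$ only, $C_1\ne C_3$ & Any flavour\\
\midrule
$R$ & $1$ & $2.7$ & $2.7$\\
Largest $S$ & $0.504$ & $0.698$ & $0.700$\\
Smallest $|x_\tau|$ & $0.068$ & $0.057$ & $0.040$\\
$\mathrm{BR}(B^0\to K^{*0}\tau^+\tau^-)$ & $3.4\times10^{-5}$ & $2.5\times10^{-5}$ & $1.4\times10^{-5}$\\
\bottomrule
\end{tabular}
\caption{Extreme predictions of the left-handed theory for $r=1.14$, with $w$ and the light rows of $x$ set to zero. The first two columns are the hypotheses of~\cite{Capdevila} and of~\cite{Mir,Balta}, evaluated with our formulae. The last row sets $x_{\tau\tau}$ equal to the entry above it and uses $10^8\,\mathrm{BR}=148+6.6\,\Delta+0.83\,\Delta^2$~\cite{Balta}, with $\Delta=\Delta C_9^{\tau\tau}=874\,x_{\tau\tau}$. Digits beyond the common input uncertainty are shown for comparison.}
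\label{tab:results}
\end{table}

The equality case explains the pattern found numerically in~\cite{Mir}. If the $b\to s\ell^+\ell^-$ data ask for more than \eqref{eq:Smax} allows, the optimum lies at $S=S_{\max}$. This forces $\Pi=0$ and equality throughout \eqref{eq:chain}. When the light rows of $x+w$ vanish, the unique solution is
\begin{equation}
y=\sqrt{\frac{3R}{1+r/2}}\;\mathrm{diag}\Big(\frac{\sqrt r}2,\frac{\sqrt r}2,-1\Big),
\label{eq:y}
\end{equation}
which is $\mathrm{diag}(1.21,1.21,-2.27)$ for $r=1.14$ and $R=2.7$. It is real and has no lepton mixing. The light-neutrino amplitudes are close to their SM values, while the $\nu_\tau$ amplitude changes sign, which requires $C_1\ne C_3$. Away from equality, \eqref{eq:obs} limits mixing and phases through $\Pi\le(S_{\max}-S)/\kappa$.

As a check, Eq.~\eqref{eq:inv} with these inputs, $\phi=0$ and $\omega=0.005$ gives $(C_1,C_3,\beta_q)=(-0.19,-0.11,0.54)$. This is close to the point of~\cite{Mir}, which uses earlier data and includes running. Varying $\omega$ at fixed $r$ and $R$ in \eqref{eq:inv} traces a curved ridge in $(C_1,C_3,\beta_q)$, of the kind that the regression trees emulate. The ridge has a second branch with $\omega<0$, $\beta_q<0$ and $C_1,C_3>0$, which is not reported in~\cite{Mir}. Changing $\omega$ from $0.005$ to $-0.005$ raises $S$ by $0.07$ at the same $r$ and $R$.

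General flavour does matter at the opposite edge of \eqref{eq:main}. Since $|h_\tau|\le1-\eta+|x_\tau|+|w_\tau|$, the $b\to s\tau^-\ell^+$ amplitudes, summed in quadrature over $\ell=e,\mu,\tau$, satisfy
\begin{equation}
|x_\tau|\ge(1-\eta)(\sqrt r-1)-H-|w_\tau|+\sqrt r\,\delta .
\label{eq:floor}
\end{equation}
When the right-hand side is positive, Result~1 shows that equality is attained with $x_\tau$ and $w_\tau$ real, positive and along $\tau\tau$. For $w=0$, third-generation leptons alone would give the stronger bound $\sqrt r-1-\eta(m-1)$. That bound fails in general. With the sign of \eqref{eq:y} reversed, the $\nu_e$ and $\nu_\mu$ couplings lower the denominator of $R_{D^{(*)}}$ by $3\%$, which would be absorbed in the extracted $V_{cb}$. They do so without any tree-level effect in $b\to se^+e^-$ or $b\to s\mu^+\mu^-$. The smallest $B^0\to K^{*0}\tau^+\tau^-$ rate in Table~\ref{tab:results} then falls from $2.5\times10^{-5}$ to $1.4\times10^{-5}$. The present limit is $2.5\times10^{-4}$~\cite{LHCb}.

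No left-handed flavour structure separates $R_K^\nu$ from $R_{K^*}^\nu$. A vector quark current is known to do so~\cite{ABPRS,Marzocca}, and an axial $\tau$ current is known to evade the photon penguin (see e.g.~\cite{Renner}). Combining these two ideas gives a Scenario~IV with the same three parameters:
\begin{align}
\mathcal L_{\rm IV}=\mathcal L_{\rm III}+\frac{C_1-C_3}{2\Lambda^2}&\big(\bar\tau_R\gamma_\mu\tau_R-\bar\ell_3\gamma_\mu\ell_3\big)\nonumber\\
&\times\big(\bar q\,\lambda\gamma^\mu q-\bar d_R\,\lambda\gamma^\mu d_R+\bar u_R\,V\lambda V^\dagger\gamma^\mu u_R\big).
\end{align}
It can be compared with Scenario~III point by point. The added term is a product of singlet currents, so charged currents are unchanged. Its $\tau$ current is axial, so it induces neither $C_9$ nor $C_9'$ for light leptons. Its up-quark current is vectorial, so it adds no $y_t^2$ correction to the $Z$ couplings. In $b\to s\nu\bar\nu$ it gives $y_{\tau\tau}=1+n/2$ and $z_{\tau\tau}=n/2$. Therefore $R_V$ is unchanged and $R_A=1$:
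\begin{equation}
(r,\,S,\,R_K^\nu)_{\rm IV}=(r,\,S,\,R_K^\nu)_{\rm III},\qquad R_{K^*}^\nu=1+f\,(R_K^\nu-1).
\end{equation}
In $b\to s\tau^+\tau^-$ only $C_{10}-C_{10}'$ changes. Its modulus is roughly halved at the best fit of~\cite{Mir}, so the upper limits remain satisfied.

Refs.~\cite{Mir,Long} use $R_K^\nu=5.4\pm1.6$ and $R_{K^*}^\nu<2.2$. Scenario~IV reaches the first central value with $R_{K^*}^\nu=1.7$. As an illustration, write the measurement as $R_0\pm\sigma_K$ and model the limit by a Gaussian centred at zero, with width $\sigma_*$ equal to the limit divided by $1.645$. The smallest $\chi^2$ of the two modes is then $(1-f+fR_0)^2/(\sigma_*^2+f^2\sigma_K^2)$, and the left-handed theory corresponds to setting $f=1$. It falls from $6.7$ to $1.6$ with these inputs, and from $2.5$ to $0.6$ with those of Table~\ref{tab:inputs}.

These results are analytic. We have not repeated the 593-observable fit of~\cite{Long}, and we quote no new global pull. Equation~\eqref{eq:fit} covers likelihoods built from $r$, $R$, $S$ and $\omega$. Flavour structures that agree on these can still differ in $C_9-C_{10}$, CP asymmetries, $b\to s\tau^+\tau^-$, kaon decays, $Z$-pole observables and LHC tails. Such data may also make a given $\omega$ easier to obtain in one structure than in another.

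To summarise, the single inequality \eqref{eq:main} gives the exact leading-order relation among $R_{D^{(*)}}$, $B\to K^{(*)}\nu\bar\nu$ and the charged-lepton $b\to s$ coefficients for any flavour structure. For the quantities that carry the three anomalies, it promotes Scenario~III, with a free phase, from the best of three benchmarks to the best of all left-handed structures, up to $0.008$ in $C_9+C_{10}$. Its upper edge selects unmixed leptons and unequal singlet and triplet coefficients. Its lower edge gives the sharp bound \eqref{eq:floor} for tauonic searches. Scenario~IV relieves the remaining conflict between the two neutrino modes without adding a parameter.

\end{document}
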